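\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of the convergence to IBV solutions]{A short proof of the convergence to Inertial Balanced Viscosity (IBV) solutions in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Riva, Scilla and Solombrino that slowly loaded second order evolutions with a nonconvex energy converge to IBV solutions. Once the dissipated energy has been made to converge pointwise, constant test functions yield stability, convergence of the energies and strong convergence in a single step. Neither differentiation of measures nor a nonsmooth chain rule is used. It is also shown that the original argument overlooks a jump still in progress at the final time. This case is settled when the viscosity space equals the energy space, and is otherwise left open.
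\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} Inertial Balanced Viscosity solutions, rate-independent systems, slow-loading limit, Helly's theorem.\par
\noindent{\bf 2020 MSC:} 34G25, 35A15, 49J40.
}

\tableofcontents

\section{Introduction}

We study the limit $\eps\to0$ in the dynamic problem
\begin{equation}\label{dyn}
\begin{cases}
\eps^2\M\ddot u^\eps+\eps\V\dot u^\eps+\partial^Z\mc R(\dot u^\eps)+\partial^U\mc E(t,u^\eps)\ni0\quad\text{in }U^*,\text{ a.e. in }[0,T],\\
u^\eps(0)=u_0^\eps,\qquad \dot u^\eps(0)=u_1^\eps .
\end{cases}
\end{equation}
The nonconvex energy $\mc E$, the viscosity $\V$, the mass $\M$ and the one-homogeneous dissipation $\mc R$ correspond, in this order, to four spaces $U\hookrightarrow V\hookrightarrow W\hookrightarrow Z$. The formal limit is the rate-independent system
\begin{equation}\label{ri}
\partial^Z\mc R(\dot u)+\partial^U\mc E(t,u)\ni0,\qquad u(0)=u_0,
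\end{equation}
whose solutions may jump.

Weak formulations of \eqref{ri} differ in the price they assign to a jump. For energetic solutions \cite{MT,MR} it is given by $\mc R$ itself. For Balanced Viscosity solutions \cite{MRS12,MRS16} it is the cost of an optimal viscous transition. Vanishing inertia was analysed in finite dimension in \cite{SS} for $\mc R=0$, in \cite{GR} for convex energies, and in \cite{RSSfin}, where \emph{Inertial Balanced Viscosity (IBV) solutions} were defined. The convergence of \eqref{dyn} to an IBV solution in infinite dimension is the main theorem of Riva, Scilla and Solombrino \cite[Theorem~4.12]{RSS}. We know of no other proof of it.

Our aim is a simpler proof under the same assumptions. There are three changes.
\begin{itemize}
\item We apply Helly's theorem to the dissipated energy \emph{before} proving stability. The total energy then has a pointwise limit $e$ with one-sided limits $e^\pm$, and testing with a constant $x$ gives
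\[
\mc E(t,u^\pm(t))\le e^\pm(t)\le\mc E(t,x)+\mc R(x-u^\pm(t))+\tfrac\lambda2|x-u^\pm(t)|_W^2 .
\]
This is the stability condition, and the choice $x=u^\pm(t)$ identifies $e$. It replaces the step test functions, the approximation in Bochner spaces, the $L^1$ convergence of energies and the construction of the defect measure in \cite[6.4--6.7, 6.9, 6.10]{RSS}. It also gives strong convergence at every continuity point $t<T$, rather than almost everywhere.
\item We identify the diffuse dissipation by comparing measures on short intervals. The Radon--Nikodym derivatives, Besicovitch's theorem and the separate treatment of the Cantor part in \cite[Proposition~6.11]{RSS} are not needed.
\item A single criterion computes both versions of the jump cost. It avoids the chain rule \cite[Lemma~B.1]{RSS}, and the precise version does not require $\mc E$ to be finite everywhere.
\end{itemize}

Several ingredients are borrowed. From \cite{RSS} we keep the test with $u^\eps-x$, the interpolation between $Z$ and $Z^*$, the rescaling of time at jumps (see also \cite{SS,RSSfin}) and the cubic correction of endpoints. Helly's theorem is applied to the dissipation in \cite{MM} and to the energies in \cite{AR}. Deriving a lower energy estimate from stability is classical \cite{MR}, and is done with a quadratic correction in \cite{MS}.

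One reservation concerns the final time. The statement in \cite{RSS} allows $T$ to fall in the middle of a jump, but the proof given there does not apply in that case: Remark~\ref{rmk:T} gives a scalar example. We close this gap when $V=U$. When $V\ne U$ we do not, and in that one case our IBV solution may differ from the limit of $u^\eps$ at the single point $T$. Everything that the argument of \cite{RSS} establishes for this theorem is proved without the appendix.

\subsection{Plan of the paper}
Sections~\ref{sec:not} and~\ref{sec:set} contain the notation and the assumptions. In Section~\ref{sec:IBV} we recall the notions of solution and state the theorem, which is proved in Section~\ref{sec:proof}. Appendix~\ref{app} treats an unfinished jump at time $T$.

\section{Notation and preliminaries}\label{sec:not}

For a Banach space $X$, we write $\overline B^X_r$ for the closed ball of radius $r$ about $0$, and $\partial^X$ for the Fr\'echet subdifferential. The symbols $B$, $C_{\rm w}$ and $C^1_{\rm w}$ denote bounded measurable, weakly continuous and weakly $C^1$ functions. Moduli of continuity are nondecreasing. Constants $C$ do not depend on $\eps$.

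A function $u\in BV([0,T];Z)$ has one-sided limits $u^\pm(t)$, with the convention $u^-(0)=u(0)$, $u^+(T)=u(T)$. Its set of discontinuities $J_u$ is countable, and $J_u^{\rm e}:=\{t:u^+(t)\ne u^-(t)\}$. Its \emph{continuous part} $u_{\rm co}$ is the continuous $BV$ function determined, up to a constant, by
\begin{equation}\label{uco}
u_{\rm co}(t)-u_{\rm co}(s)=u^-(t)-u^+(s)-\sum_{s<r<t}\big(u^+(r)-u^-(r)\big),\qquad s<t .
\end{equation}
The $\mc R$-variation $V_{\mc R}(u;s,t)$ is the supremum of $\sum_k\mc R(u(t_k)-u(t_{k-1}))$ over all partitions of $[s,t]$.

If two finite positive Borel measures on an open interval satisfy $\mu_1(I)\le\mu_2(I)$ for all open subintervals $I$, then $\mu_1\le\mu_2$. Indeed, the inequality passes to open sets by additivity and to Borel sets by outer regularity.

\section{Abstract setting}\label{sec:set}

The assumptions of this section are those of \cite{RSS}, and they hold throughout.

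\subsection{Spaces and operators}
The space $U$ is a reflexive separable Banach space, $V$ and $W$ are Hilbert spaces, and $Z$ is a Banach space. The embeddings $U\hookrightarrow V\hookrightarrow W\hookrightarrow Z$ are continuous and dense, and $U\hookrightarrow W$ is compact. We identify $W$ with $W^*$, so that $Z^*\hookrightarrow W\hookrightarrow V^*\hookrightarrow U^*$, and write $\langle\cdot,\cdot\rangle$ for all pairings.

The operator $\M$ is an automorphism of $U^*$. Its restriction $\M\colon W\to W$ and the operator $\V\colon V\to V^*$ are linear, bounded and symmetric. They are positive definite, in the sense that $|w|_\M:=\langle\M w,w\rangle^{1/2}$ and $|v|_\V:=\langle\V v,v\rangle^{1/2}$ are equivalent norms on $W$ and $V$. Mollification in time gives
\begin{equation}\label{parts}
\int_s^t\langle\M\ddot z,z\rangle\d r=\Big[\langle\M\dot z,z\rangle\Big]_s^t-\int_s^t|\dot z|_\M^2\d r
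\end{equation}
for $z\in C_{\rm w}([s,t];U)\cap C^1_{\rm w}([s,t];W)\cap W^{2,2}(s,t;U^*)$.

\subsection{Rate-independent dissipation}
The potential $\mc R\colon Z\to[0,+\infty)$ is convex and positively one-homogeneous, and $\rho_1\|z\|_Z\le\mc R(z)\le\rho_2\|z\|_Z$ with $\rho_1>0$. Hence
\[
0\in K:=\partial^Z\mc R(0)=\{\eta\in Z^*:\langle\eta,\cdot\rangle\le\mc R\}\subseteq\overline B^{Z^*}_{\rho_2},
\]
and $\partial^Z\mc R(z)=\{\eta\in K:\langle\eta,z\rangle=\mc R(z)\}$.

\subsection{Potential energy}
The energy $\mc E\colon[0,T]\times U\to[0,+\infty]$ has domain $[0,T]\times D$, with $D\neq\emptyset$. We abbreviate $\partial\mc E:=\partial^U\mc E$ and $S_M:=\{\mc E(0,\cdot)\le M\}$, and assume the following for all $M>0$.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} Each $\mc E(t,\cdot)$ is weakly lower semicontinuous on $U$.
\item\label{E2} For $x\in D$ the map $\mc E(\cdot,x)$ is absolutely continuous. There is $b\in L^1(0,T)$ with $|\partial_t\mc E(t,x)|\le b(t)(\mc E(t,x)+1)$ for a.e.\ $t$ and all $x\in D$.
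\item\label{E3} $S_M$ is bounded in $U$.
\item\label{E4} There are $\gamma_M\in L^1(0,T)$ and a modulus $\omega_M$ such that, for a.e.\ $t$ and all $x,y\in S_M$, one has $|\partial_t\mc E(t,x)-\partial_t\mc E(t,y)|\le\gamma_M(t)\,\omega_M(|x-y|_W)$.
\item\label{E5} For some $\lambda\ge0$, each $\mc E(t,\cdot)+\frac\lambda2|\cdot|_W^2$ is convex.
\item\label{E6} The sets $\partial\mc E(t,x)$ with $\mc E(t,x)\le M$ are uniformly bounded in $U^*$.
\item\label{E7} Each $\mc E(t,\cdot)|_D$ is continuous for the norm of $U$.
\item\label{E8} If $x_n,x\in D$, $x_n\rightharpoonup x$ in $U$ and $\mc E(t,x_n)\to\mc E(t,x)$, then $x_n\to x$ in $U$.
\item\label{E9} There is a modulus $\widetilde\omega_M$ with $\partial\mc E(t,x)\subseteq\partial\mc E(s,x)+\overline B^{Z^*}_{\widetilde\omega_M(|t-s|)}$ for all $s,t$ and $\|x\|_U\le M$.
\item\label{E10} The points $x$ such that $\mc E(0,x)+\|\xi\|_{Z^*}\le M$ for some $\xi\in\partial\mc E(0,x)\cap Z^*$ form a relatively compact subset of $Z^*$.
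\end{enumerate}

By \ref{E2}, $\mc E(t,x)+1\le(\mc E(s,x)+1)\exp|\int_s^tb|$. Thus the energies at different times are comparable, and on a sublevel $S=S_M$ we have
\begin{equation}\label{time}
|\partial_t\mc E(t,x)|\le Cb(t),\qquad|\mc E(t,x)-\mc E(s,x)|\le C\Big|\int_s^tb\d r\Big|.
\end{equation}
The set $S$ is weakly compact in $U$. On it, weak convergence in $U$ and strong convergence in $W$ or in $Z$ therefore coincide; we call this \emph{convergence in $S$}. If $t_n\to t$ and $x_n\to x$ in $S$, then \eqref{time}, \ref{E1} and \ref{E8} give
\begin{gather}
\mc E(t,x)\le\liminf_n\mc E(t_n,x_n),\label{lsc}\\
\limsup_n\mc E(t_n,x_n)\le\mc E(t,x)\quad\Longrightarrow\quad x_n\to x\text{ in }U.\label{strong}
\end{gather}

Adding $\frac\lambda2|\cdot-y|_W^2$ to $\mc E(t,\cdot)$ makes it convex and does not change its subdifferential at $y\in D$. Hence $\xi\in\partial\mc E(t,y)$ if and only if
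\begin{equation}\label{subgr}
\mc E(t,y)\le\mc E(t,x)+\langle\xi,y-x\rangle+\tfrac\lambda2|x-y|_W^2\qquad\text{for all }x\in U.
\end{equation}
We shall use the sum rule $\partial(f+g)=\partial f+\partial g$, valid for proper lower semicontinuous convex functions when $g$ is finite and continuous \cite[Chapter~I, Proposition~5.6]{ET}. Set
\[
\Psi(z):=\mc R(z)+\tfrac\lambda2|z|_W^2 .
\]

\begin{lemma}\label{lem:stab}
If $\mc E(t,y)\le\mc E(t,x)+\Psi(x-y)$ for all $x\in D$, then $0\in K+\partial\mc E(t,y)$.
\end{lemma}
\begin{proof}
The sum rule gives $\xi\in\partial\mc E(t,y)$ with $\langle-\xi,\cdot\rangle\le\mc R$ on $U$. Since $U$ is dense in $Z$, $-\xi$ extends to an element of $K$.
\end{proof}

The next lemma is used only when $V=U$.

\begin{lemma}\label{lem:sel}
Let $V=U$, $t\in[0,T]$ and $x\in D$. On some ball of $U$ about $x$, the function $\mc E(t,\cdot)$ is bounded and $\partial\mc E(t,\cdot)$ has a bounded Borel selection.
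\end{lemma}
\begin{proof}
Let $L$ exceed the bound in \ref{E6} for $M=\mc E(t,x)+1$, and let $\|y-x\|_U<1/L$. The function $\mc E(t,\cdot)+L\|\cdot-y\|_U$ has a minimizer $z$, and $\mc E(t,z)\le M$. If $z\ne y$, the sum rule would give an element of $\partial\mc E(t,z)$ of norm $L$. So $z=y$ and $\mc E(t,y)\le M$.

The convex function $\Phi=\mc E(t,\cdot)+\frac\lambda2|\cdot|_W^2$ is thus bounded, hence subdifferentiable, on this ball. The element of least $V^*$-norm of $\partial\Phi(y)$ is Borel in $y$, being the pointwise limit of the Lipschitz Yosida approximations \cite[Proposition~2.6]{Br}. Subtracting $\lambda y$ gives a selection of $\partial\mc E(t,y)$, bounded by \ref{E6}.
\end{proof}

\section{Inertial Balanced Viscosity solutions}\label{sec:IBV}

The definitions below are those of \cite[Section~4]{RSS}. Let $G(0,\sigma)$ be the set of $D$-valued curves
\[
v\in C_{\rm w}([0,\sigma];U)\cap W^{1,2}(0,\sigma;V)\cap C^1_{\rm w}([0,\sigma];W)\cap W^{2,2}(0,\sigma;U^*)
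\]
along which $\mc E(0,\cdot)$ is bounded. Let $\mc R_\eps:=\mc R+\frac\eps2|\cdot|_\V^2$ on $V$, with Fenchel conjugate $\mc R_\eps^*$, and let
\[
\mc H_t(x,q):=\mc E(t,x)+\tfrac12|q|_\M^2
\]
be the total energy of the state $(x,q)$.

\begin{defi}[\textbf{Dissipative dynamic solutions}]
Let $u_0^\eps\in D$ and $u_1^\eps\in V$. A curve $u^\eps\in G(0,T)$ with these initial data is a \emph{dissipative dynamic solution} to \eqref{dyn} if there are measurable selections $\eta^\eps\in\partial^Z\mc R(\dot u^\eps)$, $\xi^\eps\in\partial\mc E(\cdot,u^\eps)$ and a null set $N_\eps\subseteq(0,T]$ such that
\begin{equation}\label{eq}
\zeta^\eps:=-\eps^2\M\ddot u^\eps-\xi^\eps=\eps\V\dot u^\eps+\eta^\eps\qquad\text{a.e. in }[0,T],
\end{equation}
and the state $X^\eps:=(u^\eps,\eps\dot u^\eps)$ satisfies, for $t\notin N_\eps$,
\begin{equation}\label{EBeps}
\mc H_t(X^\eps(t))+\int_0^t\big(\mc R_\eps(\dot u^\eps)+\mc R_\eps^*(\zeta^\eps)\big)\d r=\mc H_0(X^\eps(0))+\int_0^t\partial_t\mc E(r,u^\eps)\d r .
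\end{equation}
\end{defi}

\subsection{Contact potential and viscoinertial cost}
The \emph{contact potential} of \cite{MRS12,MRS16} is the function on $V\times V^*$ given by
\[
p_\V(v,\zeta):=\inf_{\eps>0}\big(\mc R_\eps(v)+\mc R_\eps^*(\zeta)\big)=\mc R(v)+|v|_\V\dist_{\V^{-1}}(\zeta;K),
\]
where the distance refers to the norm $|\cdot|_{\V^{-1}}$ dual to $|\cdot|_\V$. It is positively one-homogeneous in $v$, and
\begin{equation}\label{p}
\langle\zeta,v\rangle\le p_\V(v,\zeta)\le\mc R(v)+|v|_\V|\zeta|_{\V^{-1}} .
\end{equation}
By \eqref{eq}, $\zeta^\eps$ is a subgradient of $\mc R_\eps$ at $\dot u^\eps$. Fenchel's equality therefore gives
\begin{equation}\label{contact}
\mc R_\eps(\dot u^\eps)+\mc R_\eps^*(\zeta^\eps)=p_\V(\dot u^\eps,\zeta^\eps)=\langle\zeta^\eps,\dot u^\eps\rangle=\mc R(\dot u^\eps)+\eps|\dot u^\eps|_\V^2 .
\end{equation}

A \emph{path} is a pair $\pi=(v,\xi)\in G(0,\sigma)\times L^\infty(0,\sigma;U^*)$, with $\sigma>0$ arbitrary, such that $\zeta:=-\M\ddot v-\xi\in L^2(0,\sigma;V^*)$. Its \emph{length}, \emph{work} and \emph{action} are
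\[
\mathsf L(\pi):=\int_0^\sigma\|\dot v\|_Z\d r,\quad\mathsf W(\pi):=\int_0^\sigma\langle\zeta,\dot v\rangle\d r,\quad\mathsf A(\pi):=\int_0^\sigma p_\V(\dot v,\zeta)\d r .
\]
Fix $\Lambda>0$. The path is \emph{$(\alpha,\beta)$-admissible} from $x$ to $y$ at time $t$ if
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\mathsf L(\pi)\le\Lambda$;
\item\label{A2} $\xi\in\partial\mc E(t,v)+\overline B^{Z^*}_\alpha$ a.e.\ in $[0,\sigma]$;
\item\label{A3} $\|v(0)-x\|_U$, $\|v(\sigma)-y\|_U$, $|\dot v(0)|_V$ and $|\dot v(\sigma)|_V$ are at most $\beta$;
\item\label{A4} $\mc H_t(v(0),\dot v(0))-\mc H_t(v(\sigma),\dot v(\sigma))\le\mathsf W(\pi)+\Lambda\alpha$.
\end{enumerate}

\begin{defi}[\textbf{Viscoinertial cost}]
Let $c^\alpha_\beta(t;x,y)$ be the infimum of $\mathsf A$ over these paths. The \emph{viscoinertial cost} and its \emph{precise} version are
\[
c^{\M,\V}:=\sup_{\alpha,\beta>0}c^\alpha_\beta,\qquad c_0^{\M,\V}:=\sup_{\alpha>0}c^\alpha_0\ \ge\ c^{\M,\V}.
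\]
\end{defi}

In \cite{RSS}, $\Lambda$ is at least twice an a priori bound on the length of the dynamic solutions. We need only
\begin{equation}\label{Lambda}
\Lambda>\limsup_{\eps\to0}\int_0^T\|\dot u^\eps\|_Z\d r ,
\end{equation}
where the right-hand side is finite by \eqref{bounds} below.

\subsection{Definition of IBV solutions and main result}

\begin{defi}[\textbf{IBV solutions}]
A $D$-valued function $u\in B([0,T];U)\cap BV([0,T];Z)$ with $u(0)=u_0$ is an \emph{IBV solution} to \eqref{ri} if
\begin{equation}\label{LS}
0\in K+\partial\mc E(t,u(t))\qquad\text{for all }t\in[0,T]\setminus J_u
\end{equation}
and, for all $0\le s\le t\le T$,
\begin{multline}\label{EB}
\mc E(t,u^+(t))+V_{\mc R}(u_{\rm co};s,t)+\sum_{r\in J_u^{\rm e}\cap[s,t]}c^{\M,\V}(r;u^-(r),u^+(r))\\
=\mc E(s,u^-(s))+\int_s^t\partial_t\mc E(r,u(r))\d r .
\end{multline}
It is \emph{precise} if \eqref{EB} holds with $c_0^{\M,\V}$ as well.
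\end{defi}

\begin{thm}\label{main}
Under the assumptions of Section~\ref{sec:set}, let $u^\eps$ be dissipative dynamic solutions to \eqref{dyn} with $u_0^\eps\to u_0\in D$ in $U$ and $\eps u_1^\eps\to0$ in $V$, and let $\Lambda$ satisfy \eqref{Lambda}. Then there are a subsequence $\eps_j\to0$ and an IBV solution $u$ to \eqref{ri} on $[0,T]$, which is precise if $V=U$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $u^{\eps_j}(t)\rightharpoonup u(t)$ in $U$ for all $t\in[0,T)$;
\item\label{b} $u^{\eps_j}(t)\to u(t)$ in $U$ for all $t\in[0,T)\setminus J_u$;
\item\label{c} $\eps_j\dot u^{\eps_j}(t)\to0$ in $V$ for a.e.\ $t\in[0,T]$.
\end{enumerate}
Moreover $u^{\eps_j}(T)$ has a weak limit $u_T$ in $U$. One has $u(T)=u_T$, so that \ref{a} holds on all of $[0,T]$, in each of the following cases:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} there is no jump at $T$, that is, $u_T=u^-(T)$;
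\item\label{T2} the jump at $T$ is completed, that is, along a further subsequence there are $s_j\to T$, $s_j\notin N_{\eps_j}$, with $X^{\eps_j}(s_j)\to(u_T,0)$ in $U\times V$;
\item\label{T3} $V=U$.
\end{enumerate}
\end{thm}

\begin{rmk}[The final time]\label{rmk:T}
In \cite[Theorem~4.12]{RSS} the convergence \ref{a} is stated at $T$ without conditions. If $T\in J_u^{\rm e}$, however, properties (1), (3) and (5) in the proof of \cite[Proposition~6.12]{RSS} amount to \ref{T2}, and \ref{T2} can fail.

Let all spaces be $\R$, with $\M=\V=1$ and $\mc R=|\cdot|$. Let $\mc E(t,x)=F(x)$, where $F\ge0$ is smooth, $F(x)=3-x-x^2$ on $[0,1]$ and $F(x)=x^2$ for large $|x|$. All the assumptions hold, and $u^\eps(t)=\exp((t-T)/\eps)$ solves \eqref{dyn} with $X^\eps(0)\to(0,0)$. The limit is $0$ on $[0,T)$ and $u_T=1$. Since $\eps\dot u^\eps=u^\eps$, the state never approaches $(1,0)$. Moreover $F'(1)=-3$, so $u_T$ is not stable, contrary to \cite[Proposition~6.6]{RSS} at $t=T$.

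This example falls under \ref{T3}. If \ref{T1}--\ref{T3} all fail, we do not know whether one can take $u(T)=u_T$.
\end{rmk}

\section{Vanishing inertia and viscosity limit}\label{sec:proof}

\subsection{Compactness}
Define the dissipated energy and the remaining energy by
\begin{align*}
d_\eps(t)&:=\int_0^t\big(\mc R(\dot u^\eps)+\eps|\dot u^\eps|_\V^2\big)\d r,\\
e_\eps(t)&:=\mc H_0(X^\eps(0))-d_\eps(t)+\int_0^t\partial_t\mc E(r,u^\eps)\d r .
\end{align*}
By \eqref{EBeps}, \eqref{contact} and weak lower semicontinuity,
\begin{equation}\label{He}
\mc H_t(X^\eps(t))\le e_\eps(t)\quad\text{for all }t,\qquad\text{with equality for }t\notin N_\eps .
\end{equation}
Hence $e_\eps\ge0$ and $\dot e_\eps\le b\,(e_\eps+1)$, while $e_\eps(0)\to\mc E(0,u_0)$ by \ref{E7}. For small $\eps$, Gr\"onwall's lemma bounds $e_\eps$, and then $d_\eps$. So the $u^\eps$ take values in one sublevel $S$, and
\begin{equation}\label{bounds}
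\sup_{[0,T]}\eps|\dot u^\eps|_\M+\int_0^T\big(\|\dot u^\eps\|_Z+\eps|\dot u^\eps|_\V^2\big)\d r\le C .
\end{equation}
Let $\gamma,\omega,\widetilde\omega$ be given by \ref{E4} and \ref{E9} on $S$. From now on an index $j$ stands for $\eps_j$.

\begin{prop}\label{prop:comp}
There are a subsequence satisfying \ref{c}, a nondecreasing function $d$ and $u\in B([0,T];U)\cap BV([0,T];Z)$ such that, for every $t\in[0,T]$, we have $u_j(t)\to u(t)$ in $S$ and
\begin{equation}\label{e}
e_j(t)\to e(t):=\mc E(0,u_0)-d(t)+\int_0^t\partial_t\mc E(r,u(r))\d r .
\end{equation}
Moreover
\begin{equation}\label{Rd}
\mc R(u(t)-u(s))\le d(t)-d(s)\qquad\text{for }s\le t .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{bounds}, $\eps\dot u^\eps\to0$ in $L^2(0,T;V)$, so \ref{c} holds along a subsequence. By Helly's theorem for monotone functions we may assume that $d_j\to d$ pointwise. We may also assume that $u_j(q)$ converges in $S$ for all $q$ in a countable dense set $Q$ containing the discontinuities of $d$.

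The pair $(u_j,d_j)$ satisfies \eqref{Rd} by Jensen's inequality. For $t\notin Q$ this gives
\[
\rho_1\limsup_{j,k\to\infty}\|u_j(t)-u_k(t)\|_Z\le2\inf_{q\in Q}|d(t)-d(q)|=0 .
\]
So $u_j(t)$ converges in $S$ for every $t$. The limit satisfies \eqref{Rd}, and is measurable in $U$ by Pettis' theorem. Finally, \eqref{e} follows from \ref{E4} and dominated convergence.
\end{proof}

\subsection{Limit passage in the stability condition}

\begin{prop}\label{prop:key}
Take the sign $+$ and $t\in[0,T)$, or the sign $-$ and $t\in(0,T]$. Then
\begin{equation}\label{key}
e^\pm(t)=\mc E(t,u^\pm(t))\le\mc E(t,x)+\Psi(x-u^\pm(t))\qquad\text{for all }x\in D.
\end{equation}
Consequently \eqref{LS} and \ref{b} hold, and $e(t)=\mc E(t,u(t))$ on $[0,T)\setminus J_u$.
\end{prop}
\begin{proof}
Insert \eqref{eq} in \eqref{subgr} and use $\eta_j\in K$. For a.e.\ $r$ and all $x\in D$ we get
\begin{equation}\label{VI}
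\mc E(r,u_j)\le\mc E(r,x)+\Psi(x-u_j)+\langle\eps_j^2\M\ddot u_j+\eps_j\V\dot u_j,x-u_j\rangle .
\end{equation}
Fix $x$ and integrate over an interval $I$. By \eqref{parts} and \eqref{bounds}, the last term contributes $O(\sqrt{\eps_j})$. By \eqref{He} and \eqref{bounds}, the left-hand side contributes $\int_Ie_j\d r+O(\eps_j)$. Dominated convergence gives
\[
\int_Ie(r)\d r\le\int_I\big(\mc E(r,x)+\Psi(x-u(r))\big)\d r .
\]
Both integrands have one-sided limits everywhere. Dividing by $|I|$ and shrinking $I$ to $t$ from one side, we obtain
\[
e^\pm(t)\le\mc E(t,x)+\Psi(x-u^\pm(t)).
\]
On the other hand, \eqref{He} and \eqref{lsc} give $\mc E(r,u(r))\le e(r)$ for all $r$, and then $\mc E(t,u^\pm(t))\le e^\pm(t)$. The choice $x=u^\pm(t)$ completes the proof of \eqref{key}.

Lemma~\ref{lem:stab} now gives \eqref{LS}. If $t\in(0,T)\setminus J_u$, then $e^+(t)\le e(t)\le e^-(t)$ and \eqref{key} force $e(t)=\mc E(t,u(t))$. Thus \ref{b} follows from \eqref{He}, \eqref{e} and \eqref{strong}. At $t=0$ both facts hold by the assumptions on the data.
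\end{proof}

\subsection{Limit passage in the energy-dissipation balance}
Denote the energy drop at time $r$ by $\Delta(r):=\mc E(r,u^-(r))-\mc E(r,u^+(r))$.

\begin{prop}\label{prop:bal}
For all $0\le s\le t\le T$, the balance \eqref{EB} holds with $\Delta(r)$ in place of $c^{\M,\V}(r;u^-(r),u^+(r))$.
\end{prop}
\begin{proof}
On $(0,T)$, let $\mu$ and $\nu$ be the Stieltjes measures of $d$ and of the continuous function $V_{\mc R}(u_{\rm co};0,\cdot)$. Let $\kappa:=\rho_2\sum_r\|u^+(r)-u^-(r)\|_Z\,\delta_r$, a finite measure carried by $J_u$. For an interval $I=(s,t)$ put $x=u^+(s)$ and $y=u^-(t)$. By \eqref{e} and \eqref{key},
\begin{equation}\label{mu}
\mu(I)=\mc E(s,x)-\mc E(t,y)+\int_I\partial_t\mc E(r,u(r))\d r ,
\end{equation}
and $\mu(\{r\})=\Delta(r)$ for $r\in(0,T)$. It suffices to prove that $\mu=\nu$ outside $J_u$. Indeed, then $\mu(I)=V_{\mc R}(u_{\rm co};s,t)+\sum_{r\in I}\Delta(r)$, and adding $\Delta(s)+\Delta(t)$ to \eqref{mu} gives the claim. The case $s=t$ is trivial.

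By \eqref{uco},
\begin{equation}\label{kappa}
|\mc R(y-x)-\mc R(u_{\rm co}(t)-u_{\rm co}(s))|\le\kappa(I),
\end{equation}
and $\mc R(y-x)\le\mu(I)$ by \eqref{Rd}. Summing over partitions, we find $\nu\le\mu+\kappa$ on open intervals, hence on Borel sets. So $\nu\le\mu$ outside $J_u$.

For the converse, write $\mc E(t,y)=\mc E(s,y)+\int_I\partial_t\mc E(r,y)\d r$ in \eqref{mu}. Then \eqref{key} and \ref{E4} give
\begin{equation}\label{upper}
\mu(I)\le\mc R(y-x)+\tfrac\lambda2|y-x|_W^2+\int_I\gamma(r)\,\omega(|u(r)-y|_W)\d r .
\end{equation}
By \eqref{key}, Lemma~\ref{lem:stab} and \ref{E9}, both $\partial\mc E(0,x)$ and $\partial\mc E(0,y)$ meet the ball of radius $\rho_2+\widetilde\omega(T)$ in $Z^*$. By \ref{E10}, $x$ and $y$ lie in a compact subset of $Z^*$ that does not depend on $I$. In particular
\[
|y-x|_W^2\le\rho_1^{-1}\|y-x\|_{Z^*}\,\mc R(y-x).
\]
Fix $\theta>0$ and $t_0\in(0,T)\setminus J_u$. As $s,t\to t_0$, both $\sup_{r\in I}|u(r)-y|_W$ and $|y-x|_W$ tend to $0$. By compactness, so does $\|y-x\|_{Z^*}$. Hence, for all $I$ in a neighbourhood of $t_0$, \eqref{upper} and \eqref{kappa} yield
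\[
\mu(I)\le(1+\theta)\mc R(y-x)+\theta\int_I\gamma\d r\le(1+\theta)(\nu+\kappa)(I)+\theta\int_I\gamma\d r .
\]
The inequality between the outer terms extends to Borel subsets of that neighbourhood. Countably many such neighbourhoods cover $(0,T)\setminus J_u$, so $\mu\le(1+\theta)\nu+\theta\gamma\d r$ on this set. Now let $\theta\to0$.
\end{proof}

\subsection{Characterization of the energy drop at jump points}
It remains to identify $\Delta$ with the cost. We use the following criterion.

\begin{lemma}\label{lem:cost}
Let $t\in[0,T]$, $x,y\in D$ and $\Delta:=\mc E(t,x)-\mc E(t,y)$. Suppose there are paths $\pi_n$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} $\limsup_n\mathsf L(\pi_n)<\Lambda$, and $\pi_n$ satisfies \ref{A2} with some $\alpha_n\to0$;
\item\label{ii} the initial and final states of $\pi_n$ tend to $(x,0)$ and $(y,0)$ in $U\times V$;
\item\label{iii} $\mathsf W(\pi_n)\to\Delta$ and $\mathsf A(\pi_n)\to\Delta$.
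\end{enumerate}
Then $c^{\M,\V}(t;x,y)=\Delta$. If $V=U$, also $c_0^{\M,\V}(t;x,y)=\Delta$.
\end{lemma}
\begin{proof}
By \eqref{p}, \ref{A3}, \ref{A4} and \ref{E7}, all $(\alpha,\beta)$-admissible paths satisfy $\mathsf A\ge\mathsf W\ge\Delta-\Lambda\alpha-o(1)$, uniformly as $\beta\to0$. So both costs are at least $\Delta$.

Now fix $\alpha,\beta>0$. Along $\pi_n$, the left-hand side of \ref{A4} tends to $\Delta$ and the right-hand side to $\Delta+\Lambda\alpha$. Thus $\pi_n$ is admissible for large $n$, and $c^\alpha_\beta\le\Delta$.

If $V=U$, prolong $\pi_n$ at each end, over a unit interval, by the cubic polynomial joining its state there to $(x,0)$ or $(y,0)$. By \ref{ii}, these polynomials tend to the constants $x$ and $y$ in $C^2([0,1];U)$. Equip them with the selections of Lemma~\ref{lem:sel}. Then $\zeta$ is bounded in $U^*=V^*$ along them, so by \eqref{p} their length, work and action tend to $0$. The prolonged paths satisfy \ref{i}--\ref{iii}, and \ref{A3} with $\beta=0$. As before, $c^\alpha_0\le\Delta$.
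\end{proof}

\begin{prop}\label{prop:jump}
Let $t\in J_u^{\rm e}$, and assume \ref{T2} if $t=T$. Then $\Delta(t)=c^{\M,\V}(t;u^-(t),u^+(t))$. If $V=U$, the same holds for $c_0^{\M,\V}$.
\end{prop}
\begin{proof}
Call $s\in[0,T)\setminus\bigcup_jN_j$ \emph{good} if $e(s)=\mc E(s,u(s))$ and $X_j(s)\to(u(s),0)$ in $U\times V$. The time $0$ is good, and so is almost every time, by Propositions~\ref{prop:comp} and~\ref{prop:key}. If $s\to t^\pm$ through good times, then $\mc E(s,u(s))\to e^\pm(t)=\mc E(t,u^\pm(t))$. Hence $u(s)\to u^\pm(t)$ in $U$ by \eqref{strong}.

For $t<T$, choose good times $s_n^-<t<s_n^+$ tending to $t$ (with $s_n^-=0$ if $t=0$). Then choose $j=j_n\to\infty$ so fast that
\begin{equation}\label{ends}
X_j(s_n^\pm)\to(u^\pm(t),0)\qquad\text{in }U\times V.
\end{equation}
For $t=T$, choose $s_n^-$ in the same way, and take $j_n$ and $s_n^+>s_n^-$ far enough along the sequence in \ref{T2}.

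Let $\pi_n(r):=(u_j,\xi_j)(s_n^-+\eps_jr)$ for $0\le r\le(s_n^+-s_n^-)/\eps_j$. This is a path, by \ref{E6} and \eqref{eq}. Condition \ref{i} of Lemma~\ref{lem:cost} follows from \eqref{Lambda} and \ref{E9}, and \ref{ii} is \eqref{ends}. By \eqref{contact}, both work and action equal $d_j(s_n^+)-d_j(s_n^-)$. Thus \eqref{He} gives
\begin{equation}\label{WA}
\mathsf W(\pi_n)=\mathsf A(\pi_n)=\mc H_{s_n^-}(X_j(s_n^-))-\mc H_{s_n^+}(X_j(s_n^+))+\int_{s_n^-}^{s_n^+}\partial_t\mc E(r,u_j)\d r .
\end{equation}
This tends to $\Delta(t)$ by \eqref{ends}, \eqref{time} and \ref{E7}, which is \ref{iii}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{prop:comp} and~\ref{prop:key} give \ref{a}--\ref{c} and \eqref{LS}, with $u(0)=u_0$ and $u(T)=u_T$. In cases \ref{T1} and \ref{T2}, Propositions~\ref{prop:bal} and~\ref{prop:jump} give \eqref{EB}, and its precise form if $V=U$. In case \ref{T3} we use Proposition~\ref{prop:T} for the jump at $T$.

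In the remaining case, redefine $u(T):=u^-(T)$. This removes $T$ from $J_u$, and \eqref{LS} holds at $T$ by \eqref{key} and Lemma~\ref{lem:stab}. Neither $u_{\rm co}$ nor $\mc E(T,u^+(T))+\Delta(T)$ changes, so Proposition~\ref{prop:bal} remains valid and we conclude as before.
\end{proof}

\appendix
\section{Unfinished jumps at the final time in the case $V=U$}\label{app}

This appendix has no counterpart in \cite{RSS}. We show that the positions converge strongly even during a jump, and then stop the motion by means of a large viscosity.

\begin{prop}\label{prop:T}
If $V=U$, then
\[
c^{\M,\V}(T;u^-(T),u_T)=c_0^{\M,\V}(T;u^-(T),u_T)=\Delta(T).
\]
\end{prop}
\begin{proof}
\emph{Step 1: $u_j(T)\to u_T$ in $U$ along a subsequence.}
Let $v_j(r):=u_j(T+\eps_jr)$ for $-T/\eps_j\le r\le0$. By \eqref{bounds}, $\dot v_j$ is bounded in $L^\infty(W)\cap L^2(U)\cap L^1(Z)$. By \eqref{eq} and \ref{E6}, $\ddot v_j$ is bounded in $L^2(-n,0;U^*)$ for each $n$. The embedding of $L^2(-n,0;U)\cap W^{1,2}(-n,0;U^*)$ into $L^2(-n,0;W)$ is compact \cite{Si}. So, along a subsequence, $v_j\to v$ in $W^{1,2}(-n,0;W)$ for all $n$. The curve $v$ lies in $S$ and has finite length in $Z$. Hence it has a limit $x$ in $S$ as $r\to-\infty$.

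Fix $n$. By \eqref{VI} and \eqref{time}, a.e.\ in $(-n,0)$ and for all $y\in S$,
\begin{equation}\label{VI2}
\mc E(T,v_j)-\mc E(T,y)+\langle\M\ddot v_j+\V\dot v_j,v_j-y\rangle\le C|v_j-y|_W+o(1),
\end{equation}
uniformly as $j\to\infty$. Take $y=v_k(r)$ and add the same inequality with $j$ and $k$ exchanged. Integrating with \eqref{parts}, we get
\[
|v_j(0)-v_k(0)|_\V^2\le|v_j(r)-v_k(r)|_\V^2+o(1)\qquad\text{as }j,k\to\infty,
\]
uniformly in $r\in[-n,0]$. Therefore
\begin{equation}\label{ell}
\ell:=\limsup_{j,k\to\infty}|v_j(0)-v_k(0)|_\V\le\limsup_{j\to\infty}\frac2n\int_{-n}^0|v_j-x|_\V\d r .
\end{equation}
Taking instead $y=x$ in \eqref{VI2} and integrating, we get, with $C$ independent of $n$,
\begin{equation}\label{avg}
\int_{-n}^0\big(\mc E(T,v_j)-\mc E(T,x)\big)\d r\le C+C\int_{-n}^0|v_j-x|_W\d r+o(1).
\end{equation}

By \eqref{ell} and \eqref{avg}, we can choose $j_n\to\infty$ such that $w_n(s):=v_{j_n}(ns)$ tends to $x$ in $S$ for each $s\in[-1,0)$, and
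\[
\ell\le2\int_{-1}^0|w_n-x|_\V\d s+\frac1n,\qquad\limsup_n\int_{-1}^0\big(\mc E(T,w_n)-\mc E(T,x)\big)\d s\le0 .
\]
The negative part of the last integrand tends to $0$ boundedly, by \eqref{lsc}. So the integrand tends to $0$ in $L^1$, and a.e.\ along a subsequence. By \ref{E8}, $w_n\to x$ in $U$ a.e.\ along it, and dominated convergence gives $\ell=0$.

\emph{Step 2: braking.}
Since $u_j\in C([0,T];U)$, there are $s_j\to T$, $s_j\notin N_j$, with $u_j(s_j)\to u_T$ in $U$. Build $\pi_n$ as in Proposition~\ref{prop:jump}, using these times in place of those of \ref{T2}. Condition \ref{i} of Lemma~\ref{lem:cost} holds, and the initial states tend to $(u^-(T),0)$. The final states $(y_n,q_n)\in U\times W$ satisfy $y_n\to u_T$ in $U$. By \eqref{WA},
\[
\mathsf W(\pi_n)=\mathsf A(\pi_n)=\Delta(T)-\tfrac12|q_n|_\M^2+o(1).
\]

By Lions' theorem \cite[Chapter~XVIII, \S3]{DL}, the linear problem $\M\dot z+\V z=0$, $z(0)=q_n$, has a solution $z\in L^2(0,\infty;U)\cap C([0,\infty);W)$ with $\dot z\in L^2(0,\infty;U^*)$ and
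\[
\tfrac12|z(\tau)|_\M^2+\int_0^\tau|z|_\V^2\d r=\tfrac12|q_n|_\M^2\qquad\text{for all }\tau\ge0 .
\]
Choose $\tau>0$ with $|z(\tau)|_\V\le1/n$, and then $h>0$ with $h\int_0^\tau|z|_\V\d r\le1/n$. Set
\[
w(r):=y_n+h\int_0^{r/h}z\d s,\qquad0\le r\le h\tau .
\]
This curve starts from the state $(y_n,q_n)$. Both $\int_0^{h\tau}|\dot w|_\V\d r$ and $|\dot w(h\tau)|_\V$ are at most $1/n$. For large $n$, equip it with the bounded selection $\xi$ given by Lemma~\ref{lem:sel} near $u_T$. Then $\zeta=h^{-1}\V\dot w-\xi$, so by \eqref{p} its work and its action both equal
\[
\frac1h\int_0^{h\tau}|\dot w|_\V^2\d r+O(1/n)=\int_0^\tau|z|_\V^2\d r+O(1/n)=\tfrac12|q_n|_\M^2+o(1).
\]
Hence $\pi_n$ followed by $(w,\xi)$ satisfies \ref{i}--\ref{iii}, and Lemma~\ref{lem:cost} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} {\sc V.~Agostiniani and R.~Rossi}, {\em Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case}, J. Differential Equations, 263 (2017), pp.~7815--7855.

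\bibitem{Br} {\sc H.~Brezis}, {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{DL} {\sc R.~Dautray and J.-L.~Lions}, {\em Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~5, Springer, Berlin, 1992.

\bibitem{ET} {\sc I.~Ekeland and R.~Temam}, {\em Convex Analysis and Variational Problems}, North-Holland, Amsterdam, 1976.

\bibitem{GR} {\sc P.~Gidoni and F.~Riva}, {\em A vanishing inertia analysis for finite dimensional rate-independent systems with nonautonomous dissipation, and an application to soft crawlers}, Calc. Var. PDEs, 60 (2021), art.~191.

\bibitem{MM} {\sc A.~Mainik and A.~Mielke}, {\em Existence results for energetic models for rate-independent systems}, Calc. Var. PDEs, 22 (2005), pp.~73--99.

\bibitem{MRS12} {\sc A.~Mielke, R.~Rossi and G.~Savar\'e}, {\em BV solutions and viscosity approximations of rate-independent systems}, ESAIM Control Optim. Calc. Var., 18 (2012), pp.~36--80.

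\bibitem{MRS16} {\sc A.~Mielke, R.~Rossi and G.~Savar\'e}, {\em Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems}, J. Eur. Math. Soc., 18 (2016), pp.~2107--2165.

\bibitem{MR} {\sc A.~Mielke and T.~Roub\'\i\v cek}, {\em Rate-Independent Systems: Theory and Application}, Springer, New York, 2015.

\bibitem{MT} {\sc A.~Mielke and F.~Theil}, {\em On rate-independent hysteresis models}, NoDEA Nonlinear Differential Equations Appl., 11 (2004), pp.~151--189.

\bibitem{MS} {\sc L.~Minotti and G.~Savar\'e}, {\em Viscous corrections of the time incremental minimization scheme and Visco-Energetic solutions to rate-independent evolution problems}, Arch. Ration. Mech. Anal., 227 (2018), pp.~477--543.

\bibitem{RSSfin} {\sc F.~Riva, G.~Scilla and F.~Solombrino}, {\em The notions of Inertial Balanced Viscosity and Inertial Virtual Viscosity solution for rate-independent systems}, Adv. Calc. Var. (2022), doi:10.1515/acv-2021-0073.

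\bibitem{RSS} {\sc F.~Riva, G.~Scilla and F.~Solombrino}, {\em Inertial Balanced Viscosity (IBV) solutions to infinite-dimensional rate-independent systems}, arXiv:2306.12248 (2023). All statement numbers refer to this preprint.

\bibitem{SS} {\sc G.~Scilla and F.~Solombrino}, {\em A variational approach to the quasistatic limit of viscous dynamic evolutions in finite dimension}, J. Differential Equations, 267 (2019), pp.~6216--6264.

\bibitem{Si} {\sc J.~Simon}, {\em Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl., 146 (1987), pp.~65--96.

\end{thebibliography}
\end{document}
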